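\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title{Enveloping algebras of Poisson Hopf algebras are smash products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a pointed Poisson Hopf algebra $B$, L\"u, Wang and Zhuang proved that the universal enveloping algebra $B^e$ is a crossed product $B\#_\sigma\HH(B)$, where $\HH(B)=B^e/B^eB^+$. We give a short, self-contained proof. It rests on the observation that evaluation at $1$ is a coalgebra map $B^e\to B$, which yields the normal basis isomorphism and its inverse in closed form. The proof applies to every Poisson Hopf algebra over any field, and it shows that the cocycle $\sigma$ can be taken to be trivial.
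\end{abstract}

\maketitle

\section{Introduction}

Poisson Hopf algebras are the coordinate rings of Poisson affine group schemes, and they occur as semiclassical limits of quantum groups. The Poisson modules over such an algebra $B$ are the modules over an associative algebra $B^e$, its universal enveloping algebra. Oh \cite{Oh} extended the comultiplication of $B$ to $B^e$, so one may ask how $B^e$ is assembled from $B$ and the quotient Hopf algebra $\HH(B)=B^e/B^eB^+$.

L\"u, Wang and Zhuang answered this question for pointed $B$ \cite[Theorem 6.23, Propositions 6.24 and 6.25]{LWZ}. They showed that the extension $B\subset B^e$ has the normal basis property and is $\HH(B)$-Galois, and that $B^e$ is a crossed product $B\#_\sigma\HH(B)$. Their proof determines the coradical of $B^e$ and applies freeness and injectivity theorems for Hopf algebras. It then proves that a certain map $\Upsilon:B^e\to B\otimes\HH(B)$ is colinear, by expansions over set partitions, and injective, by a socle argument. The surjectivity of $\Upsilon$ and of the Galois map come from two double inductions involving the coradical filtration, and this is where pointedness is needed. Once $B^e$ is known to be pointed, one could also turn to the general normal basis theorems of Masuoka \cite{Ma} and Schneider \cite{Sn}, but this moves the work into their proofs.

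The proof given here uses none of these tools. The algebra $B^e$ acts on $B$, and the axiom of a Poisson bialgebra implies at once that $\xi(x)=x\cdot 1$ is a coalgebra map $B^e\to B$. If $\pi:B^e\to\HH(B)$ denotes the projection, then
$$x\longmapsto \xi(x_1)\otimes\pi(x_2)\qquad\text{and}\qquad b\otimes\pi(x)\longmapsto b\,S(\xi(x_1))\,x_2$$
are mutually inverse by the antipode axiom of $B$, and the first map is $\Upsilon$. We obtain, for \emph{every} Poisson Hopf algebra $B$, the normal basis property, the Galois property, and an algebra isomorphism
$$B^e\cong B\#\HH(B)$$
with a smash product, that is, a crossed product with trivial cocycle. Thus the theorem of \cite{LWZ} also holds for non-pointed examples such as $\mathcal O(SL_2)$.

Several ingredients have earlier sources. A $B$-linear coalgebra retraction onto a Hopf subalgebra $B$ is a \emph{weak projection} in the sense of Schauenburg \cite{Sc}; see also \cite{AMS}. The tensor decomposition attached to a weak projection, with the two formulas above, is standard. It comes from the fundamental theorem of Hopf modules \cite[Theorem 1.9.4]{Mo}, as in Radford's work \cite{Ra}, and we reprove it in a few lines. The map $\xi$ appears in \cite[Section 5]{LWZ} as a splitting of modules. What we add is that $\xi$ is a weak projection, and that its $B^e$-linearity makes the cocycle trivial. The smash product also has a classical geometric counterpart. The invariant one-forms on a Poisson Lie group form a Lie algebra \cite{We}, and the cotangent Lie algebroid is the transformation algebroid of the dressing action; see \cite{Lu}.

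Section \ref{pre} fixes the definitions. Section \ref{env} constructs the bialgebra $B^e$ and the Hopf algebra $\HH(B)$, which are needed to state the theorem. The theorem is proved in Section \ref{main}. No result from the literature is used in the proofs.

We work over an arbitrary field $k$, and unadorned tensor products are over $k$. No finiteness assumptions are made.

\section{Preliminaries}\label{pre}

\subsection{Hopf algebras and extensions}
Our terminology is that of \cite{Mo}. We write $\Delta(x)=x_1\otimes x_2$ for a comultiplication, $\e$ for a counit, $S$ for an antipode, and $B^+$ for the kernel of the counit of $B$.

Let $H$ be a Hopf algebra, let $E$ be a right $H$-comodule algebra with coaction $\lambda$, and let $A=E^{coH}=\{x\in E:\lambda(x)=x\otimes1\}$. The extension $A\subset E$ has the \emph{normal basis property} if $E\cong A\otimes H$ as left $A$-modules and right $H$-comodules. It is \emph{Galois} if the map
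$$\beta:E\otimes_AE\to E\otimes H,\qquad x\otimes y\mapsto(x\otimes1)\lambda(y),$$
is bijective.

An algebra $A$ is an \emph{$H$-module algebra} if it has a left action $\rightharpoonup$ of $H$ with $u\rightharpoonup1=\e(u)1$ and $u\rightharpoonup(ab)=(u_1\rightharpoonup a)(u_2\rightharpoonup b)$. The \emph{smash product} $A\#H$ is then $A\otimes H$ with the multiplication
\begin{equation}\label{smash}
(a\#u)(b\#v)=a(u_1\rightharpoonup b)\#u_2v.
\end{equation}
It is the crossed product $A\#_\sigma H$ for the cocycle $\sigma(u,v)=\e(u)\e(v)1$.

\subsection{Poisson Hopf algebras}
A \emph{Poisson algebra} is a commutative algebra with a Lie bracket $\{\,,\,\}$ that is a derivation in each variable. Its tensor square is a Poisson algebra with
$$\{a\otimes b,c\otimes d\}=\{a,c\}\otimes bd+ac\otimes\{b,d\}.$$
A \emph{Poisson Hopf algebra} is a Poisson algebra $B$ that is also a Hopf algebra and whose comultiplication preserves the bracket:
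\begin{equation}\label{axiom}
\Delta\{a,b\}=\{a_1,b_1\}\otimes a_2b_2+a_1b_1\otimes\{a_2,b_2\}.
\end{equation}
Applying $\e\otimes\e$ gives $\e\{a,b\}=2\e\{a,b\}$, so
\begin{equation}\label{counit}
\e\{a,b\}=0.
\end{equation}
From now on $B$ is a Poisson Hopf algebra.

\section{Universal enveloping algebras}\label{env}

The algebra $B^e$ is generated by symbols $m_a$ and $h_a$, linear in $a\in B$, subject to $m_1=1$, $m_{ab}=m_am_b$ and
\begin{equation}\label{rel}
h_{ab}=m_ah_b+m_bh_a,\qquad [h_a,m_b]=m_{\{a,b\}},\qquad [h_a,h_b]=h_{\{a,b\}}.
\end{equation}
It acts on $B$ by $m_a\cdot b=ab$ and $h_a\cdot b=\{a,b\}$. A dot will always denote this action. Define
$$\xi:B^e\to B,\qquad \xi(x)=x\cdot1.$$
Since $\xi(m_a)=a$, we may regard $B$ as a subalgebra of $B^e$ and write $a$ for $m_a$. For $x,y\in B^e$ and $b\in B$ we have
\begin{equation}\label{linear}
\xi(xy)=x\cdot\xi(y),\qquad\text{and in particular}\qquad \xi(by)=b\,\xi(y).
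\end{equation}

\subsection{The bialgebra structure}
The next statement is part of \cite[Theorem 10]{Oh}. We include the verification.

\begin{proposition}\label{bialgebra}
The bialgebra structure of $B$ extends to $B^e$ by
$$\Delta(h_a)=h_{a_1}\otimes a_2+a_1\otimes h_{a_2},\qquad\e(h_a)=0.$$
\end{proposition}

\begin{proof}
Put $D(a\otimes b)=h_a\otimes b+a\otimes h_b$. For $p=a\otimes b$ and $q=c\otimes d$, the relations \eqref{rel} give $D(pq)=pD(q)+qD(p)$, $[D(p),q]=\{p,q\}$ and
\begin{align*}
[D(p),D(q)]&=h_{\{a,c\}}\otimes bd+\{a,c\}\otimes(bh_d+dh_b)+(ah_c+ch_a)\otimes\{b,d\}+ac\otimes h_{\{b,d\}}\\
&=D(\{p,q\}).
\end{align*}
As $\Delta:B\to B\otimes B$ preserves products and brackets, the elements $\Delta(a)$ and $D(\Delta(a))$ satisfy the defining relations of $B^e$. By \eqref{counit}, so do the scalars $\e(a)$ and $0$. Hence $\Delta$ and $\e$ extend to algebra maps on $B^e$, and the coalgebra axioms hold because they hold on the generators.
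\end{proof}

\subsection{The Hopf algebra $\HH(B)$}
By \eqref{counit} and the Leibniz rule, $k1+(B^+)^2$ is a Lie ideal of $B$. Let $\mathfrak a$ be the quotient Lie algebra, which we identify with $B^+/(B^+)^2$. The identification in the next lemma was obtained in \cite[Proposition 6.10]{LWZ} for finitely generated $B$ in characteristic zero.

\begin{lemma}\label{quotient}
The space $B^eB^+=B^+B^e$ is a biideal of $B^e$, and the bialgebra $\HH(B)=B^e/B^eB^+$ is isomorphic to $U(\mathfrak a)$. In particular, $\HH(B)$ is a Hopf algebra.
\end{lemma}

\begin{proof}
Each generator $z$ of $B^e$ satisfies $[z,B^+]\subset B^+$, by \eqref{counit}. So both $B^eB^+$ and $B^+B^e$ equal the two-sided ideal generated by the coideal $B^+$, and this is a biideal.

A presentation of the quotient is obtained by setting $m_a=\e(a)$ in that of $B^e$. If $\theta_a$ denotes the image of $h_a$, the relations that remain are
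$$\theta_{ab}=\e(a)\theta_b+\e(b)\theta_a,\qquad[\theta_a,\theta_b]=\theta_{\{a,b\}}.$$
The first says exactly that $\theta$ factors through $\mathfrak a$, so this is a presentation of $U(\mathfrak a)$. Finally, each $\theta_a$ is primitive by Proposition \ref{bialgebra}.
\end{proof}

We abbreviate $\HH(B)$ to $\HH$ and let $\pi:B^e\to\HH$ be the projection, so that $\pi(b)=\e(b)1$ for $b\in B$. The algebra $B^e$ is a right $\HH$-comodule algebra with coaction $\lambda(x)=x_1\otimes\pi(x_2)$.

\section{The structure of $B^e$}\label{main}

\subsection{Normal basis property}
The whole argument depends on the following observation.

\begin{lemma}\label{key}
The map $\xi:B^e\to B$ is a coalgebra map.
\end{lemma}

\begin{proof}
The elements $x\in B^e$ such that
$$\Delta(x\cdot b)=(x_1\cdot b_1)\otimes(x_2\cdot b_2)\quad\text{and}\quad\e(x\cdot b)=\e(x)\e(b)\qquad\text{for all }b\in B$$
form a subalgebra. It contains $B$ because $B$ is a bialgebra. For $x=h_a$ the two conditions are \eqref{axiom} and \eqref{counit}. So they hold for all $x\in B^e$. Now take $b=1$.
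\end{proof}

\begin{theorem}\label{normalbasis}
Let $B$ be a Poisson Hopf algebra. The map
$$\Upsilon:B^e\to B\otimes\HH,\qquad\Upsilon(x)=\xi(x_1)\otimes\pi(x_2),$$
is an isomorphism of left $B$-modules and right $\HH$-comodules. Its inverse is $b\otimes u\mapsto b\gamma(u)$, where $\gamma:\HH\to B^e$ is given by
$$\gamma(\pi(x))=S(\xi(x_1))\,x_2.$$
Consequently $(B^e)^{co\HH}=B$, and the extension $B\subset B^e$ has the normal basis property.
\end{theorem}

\begin{proof}
The map $\Upsilon$ is colinear by coassociativity. It is $B$-linear because, by \eqref{linear},
$$\Upsilon(bx)=b_1\xi(x_1)\otimes\e(b_2)\pi(x_2)=b\,\xi(x_1)\otimes\pi(x_2).$$
Replacing $x$ by $bx$ in the formula for $\gamma$ gives
$$S(b_1\xi(x_1))\,b_2x_2=S(\xi(x_1))\,S(b_1)b_2\,x_2=\e(b)\,S(\xi(x_1))\,x_2.$$
So the formula vanishes on $B^+B^e=\ker\pi$, and $\gamma$ is well defined.

By Lemma \ref{key}, $\xi(x_1)S(\xi(x_2))=\e(x)1=S(\xi(x_1))\xi(x_2)$. Using the $B$-linearity of $\Upsilon$ in the second line, we get
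\begin{align*}
\xi(x_1)\,\gamma(\pi(x_2))&=\xi(x_1)S(\xi(x_2))\,x_3=x,\\
\Upsilon\big(b\,\gamma(\pi(x))\big)&=b\,S(\xi(x_1))\xi(x_2)\otimes\pi(x_3)=b\otimes\pi(x).
\end{align*}
Thus the two maps are mutually inverse. The coinvariants of $B\otimes\HH$ are $B\otimes1=\Upsilon(B)$, which proves the last assertion.
\end{proof}

\begin{lemma}\label{gamma}
The map $\gamma$ is an algebra map. For $u,v\in\HH$ and $b\in B$ we have $\lambda(\gamma(u))=\gamma(u_1)\otimes u_2$, $\gamma(u)\cdot1=\e(u)1$ and
\begin{equation}\label{product}
\gamma(u)\,b\,\gamma(v)=(\gamma(u_1)\cdot b)\,\gamma(u_2v).
\end{equation}
\end{lemma}

\begin{proof}
We have $\Upsilon(\gamma(u))=1\otimes u$. Hence $\gamma$ is colinear and $\gamma(1)=1$, and applying $\id\otimes\e$ gives $\gamma(u)\cdot1=\e(u)1$. By \eqref{linear},
\begin{equation}\label{module}
\Upsilon(xy)=\big(x_1\cdot\xi(y_1)\big)\otimes\pi(x_2)\pi(y_2)\qquad(x,y\in B^e).
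\end{equation}
Take $x=\gamma(u)$ and $y=b\gamma(v)$. Then $x_1\otimes\pi(x_2)=\gamma(u_1)\otimes u_2$ and $\xi(y_1)\otimes\pi(y_2)=b\otimes v$, so the right-hand side is $(\gamma(u_1)\cdot b)\otimes u_2v$. Applying $\Upsilon^{-1}$ proves \eqref{product}. For $b=1$ it reads $\gamma(u)\gamma(v)=\gamma(uv)$.
\end{proof}

\subsection{Galois extension}

\begin{proposition}\label{galois}
For every Poisson Hopf algebra $B$, the extension $B\subset B^e$ is $\HH$-Galois.
\end{proposition}

\begin{proof}
By Theorem \ref{normalbasis}, the map $x\otimes u\mapsto x\otimes\gamma(u)$ is a bijection $B^e\otimes\HH\to B^e\otimes_BB^e$. Its composite with $\beta$ is $x\otimes u\mapsto x\gamma(u_1)\otimes u_2$. Since $\gamma$ is an algebra map, this composite has the inverse $x\otimes u\mapsto x\gamma(S(u_1))\otimes u_2$.
\end{proof}

\subsection{The smash product}
We can now read off the structure theorem.

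\begin{theorem}\label{structure}
Let $B$ be a Poisson Hopf algebra. Then $B$ is an $\HH(B)$-module algebra under $u\rightharpoonup b=\gamma(u)\cdot b$, and
$$B\#\HH(B)\longrightarrow B^e,\qquad b\#u\mapsto b\gamma(u),$$
is an isomorphism of algebras and of right $\HH(B)$-comodules. In particular, $B^e\cong B\#_\sigma\HH(B)$ with $\sigma$ trivial.
\end{theorem}

\begin{proof}
By Lemma \ref{gamma}, $\rightharpoonup$ is an action and $u\rightharpoonup1=\e(u)1$. Letting both sides of \eqref{product}, with $v=1$, act on $c\in B$ gives $u\rightharpoonup(bc)=(u_1\rightharpoonup b)(u_2\rightharpoonup c)$. The displayed map is a colinear bijection by Theorem \ref{normalbasis}, and comparing \eqref{product} with \eqref{smash} shows that it is multiplicative.
\end{proof}

This completes the proof. The remaining remarks make the result explicit and relate it to \cite{LWZ}.

\begin{remark}
Since $\xi(h_a)=0$, the definitions give
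$$\gamma(\theta_a)=S(a_1)h_{a_2},\qquad\theta_a\rightharpoonup b=S(a_1)\{a_2,b\},\qquad\Upsilon(h_a)=a_1\otimes\theta_{a_2}.$$
Thus $B^e\cong B\#U(\mathfrak a)$, where $\mathfrak a$ acts by the algebraic version of the dressing vector fields. By \eqref{module}, $\Upsilon$ is $B^e$-linear for the tensor product action on $B\otimes\HH$. Together with its values on $1$ and on the $h_a$, this shows that $\Upsilon$ is the map of the same name in \cite[Theorem 6.23]{LWZ}.
\end{remark}

\begin{remark}
We did not use an antipode on $B^e$, and the proof supplies one. The identity of $B^e$ is the convolution product of $\xi$ and $\gamma\pi$, whose convolution inverses are $S\xi$ and $\gamma S\pi$. So $B^e$ is a Hopf algebra, $\HH$ is a quotient Hopf algebra of it, and
$$S(h_a)=-S(a_1)\,h_{a_2}\,S(a_3).$$
This can differ from the expression $h_{S(a)}$ quoted in \cite[Theorem 6.1]{LWZ}. For example, let $B=k[g^{\pm1},t]$ with $g$ group-like, $\Delta(t)=t\otimes1+g\otimes t$ and $\{t,g\}=gt$. Then $S(h_t)=h_{S(t)}-g^{-1}t$.
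\end{remark}

\begin{thebibliography}{LWZ}

\bibitem[AMS]{AMS} A. Ardizzoni, C. Menini and D. \c{S}tefan, \emph{Weak projections onto a braided Hopf algebra}, arXiv:math/0610273.

\bibitem[Lu]{Lu} J.-H. Lu, \emph{A note on Poisson homogeneous spaces}, arXiv:0706.1337.

\bibitem[LWZ]{LWZ} J. L\"u, X. Wang and G. Zhuang, \emph{Universal enveloping algebras of Poisson Hopf algebras}, J. Algebra \textbf{426} (2015), 92--136. Statement numbers refer to arXiv:1402.2007.

\bibitem[Ma]{Ma} A. Masuoka, \emph{On Hopf algebras with cocommutative coradicals}, J. Algebra \textbf{144} (1991), 451--466.

\bibitem[Mo]{Mo} S. Montgomery, \emph{Hopf Algebras and Their Actions on Rings}, CBMS Regional Conference Series in Mathematics 82, Amer. Math. Soc., 1993.

\bibitem[Oh]{Oh} S.-Q. Oh, \emph{Hopf structure for Poisson enveloping algebras}, Beitr\"age Algebra Geom. \textbf{44} (2003), 567--574.

\bibitem[Ra]{Ra} D. E. Radford, \emph{The structure of Hopf algebras with a projection}, J. Algebra \textbf{92} (1985), 322--347.

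\bibitem[Sc]{Sc} P. Schauenburg, \emph{The structure of Hopf algebras with a weak projection}, Algebr. Represent. Theory \textbf{3} (2000), 187--211.

\bibitem[Sn]{Sn} H.-J. Schneider, \emph{Normal basis and transitivity of crossed products for Hopf algebras}, J. Algebra \textbf{152} (1992), 289--312.

\bibitem[We]{We} A. Weinstein, \emph{Some remarks on dressing transformations}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{35} (1988), 163--167.

\end{thebibliography}
\end{document}
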